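\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,top=30mm,bottom=30mm,left=22mm,right=22mm]{geometry}

\title{Subspaces in Iterated Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\maketitle

\begin{abstract}
Pl\"unnecke's inequality controls the size of the iterated sumset $mA$, and the polynomial Bogolyubov conjecture predicts its structure. We show that this conjecture is equivalent to a statement containing no bound at all: for some $m$ and $\varepsilon>0$, if $A\subseteq\F^n$ has density $2^{-\varepsilon n}$, then $mA$ contains an affine subspace whose dimension tends to infinity with $n$. This follows from a zero--one law, by which the guaranteed dimension is either bounded or as large as the conjecture predicts. For two summands we prove that it is bounded for every $\varepsilon>0$. For three summands we prove the conjectured bound for all sets that are within a constant factor of extremal for the Faber--Krahn inequality. The conjecture itself remains open.
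\end{abstract}

\section{Introduction}\label{Introduction}

Pl\"unnecke's inequality \cite{Plunnecke} implies that a finite set $A$ in a commutative group with $|A+A|\leq K|A|$ satisfies $|mA|\leq K^m|A|$, where $mA$ is the sum of $m$ copies of $A$. Petridis \cite{Petridis} gave a direct proof of the underlying statement about graphs, examined its sharpness and described the structure that equality forces. For sumsets the central question is likewise one of structure: what is it that keeps $mA$ small? In $\F^n$ the answer is a subspace. Gowers, Green, Manners and Tao \cite{GGMT} proved that $A$ is covered by $2K^{12}$ cosets of a subspace of size at most $|A|$. The strongest expected answer is that a comparable subspace lies \emph{inside} $mA$ for a bounded $m$. By their theorem it is enough to consider dense sets.

We call an affine subspace a \emph{flat}. For non-empty $A,Y\subseteq\F^n$ we write $d(A)=n-\log_2|A|$, so that $A$ has density $2^{-d(A)}$, and we let $c(Y)$ be the least codimension of a flat contained in $Y$. Put
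$$C_m=\sup\frac{c(mA)}{d(A)}\in[1,\infty],$$
the supremum being over all $n$ and all non-empty proper subsets $A$ of $\F^n$.

\begin{conjecture}[Polynomial Bogolyubov conjecture]\label{PB}
$C_m$ is finite for some $m$.
\end{conjecture}

Suppose that $A$ has density $2^{-d}$ with $d\geq1$. Sanders \cite{Sanders2012} proved that $c(4A)=O(d^4)$. Fei \cite{Fei} and Hosseini, Kelley and Lovett \cite{HKL} have improved this to $O(d^3)$. A bound of $O(d^2)$ is proved for $8A$ in \cite{HKL} and for $12A$ by Polcyn, Reiher and Schoen \cite{PRS}.

None of these bounds says anything when $d$ is proportional to $n$. Our main result is that this range contains the whole problem. Let $s_m(n,\varepsilon)$ be the largest $s$ such that $mA$ contains a flat of dimension $s$ whenever $A\subseteq\F^n$ and $|A|\geq2^{(1-\varepsilon)n}$.

\begin{theorem}[Zero--one law]\label{Law}
Let $m\geq2$ and $0<\varepsilon<1$ be fixed.
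\begin{enumerate}
\item[(i)] If $\varepsilon C_m\leq1$, then $s_m(n,\varepsilon)=(1-\varepsilon C_m)n+o(n)$.
\item[(ii)] If $\varepsilon C_m>1$, then $s_m(n,\varepsilon)$ is bounded as a function of $n$.
\end{enumerate}
\end{theorem}

So any lower bound for $s_m(n,\varepsilon)$ that tends to infinity, however slowly, implies Conjecture \ref{PB} with the constant $1/\varepsilon$ and the same $m$. If more summands are allowed, then one does not even have to find flats. Call $v$ a \emph{$\beta$-period} of a set $D$ if $|D\cap(D+v)|\geq\beta|D|$.

\begin{theorem}\label{Equivalence}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] Conjecture \ref{PB} holds.
\item[(b)] There are $m\geq2$ and $0<\varepsilon<1$ such that for every $k$ there is an $n$ with this property: if $A\subseteq\F^n$ and $|A|\geq2^{(1-\varepsilon)n}$, then $mA$ contains a flat of dimension $k$.
\item[(c)] There are $m\geq2$ and $0<\varepsilon,\beta<1$ such that for every $k$ there is an $n$ with this property: if $A\subseteq\F^n$ and $|A|\geq2^{(1-\varepsilon)n}$, then some non-empty subset of $mA$ has at least $k$ distinct $\beta$-periods.
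\end{enumerate}
\end{theorem}

The second alternative in Theorem \ref{Law} does occur. Sanders \cite{Sanders2011} showed that if $A$ has density $\alpha$, then $A+A$ contains a subspace of dimension $\Omega(\alpha n)$. The standard examples in the other direction are Hamming balls, which are Green's adaptation \cite{Green} of the niveau sets of Ruzsa \cite{Ruzsa1987,Ruzsa1991}. A ball of density $2^{-d}$ has $c(A+A)$ of order $\sqrt{dn}$. In particular its sumset contains a flat of dimension $(1-O(\sqrt\varepsilon))n$ when $d=\varepsilon n$. We show that Hamming balls are very far from extremal.

\begin{theorem}\label{Two}
Let $4\leq d\leq n$.
\begin{enumerate}
\item[(i)] There is a set $A\subseteq\F^n$ of density at least $2^{-d}$ such that every flat in $A+A$ has dimension less than $2400\,(n/d)^2$.
\item[(ii)] There is a set $A\subseteq\F^n$ of density at least $2^{-d}$ such that every flat in $A+A$ has codimension at least $\min\{n/2,\lfloor d\sqrt n/128\rfloor\}$.
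\end{enumerate}
\end{theorem}

Thus a set of size $2^{(1-\varepsilon)n}$ can have a sumset with no flat of dimension $2400/\varepsilon^2$, however large $n$ is. The proof of Sanders' theorem in \cite{Sanders2012} finds a flat of codimension $O(d^4)$ most of which lies in $A+A$. We will deduce that codimension $O(d)$ is impossible there, even if only one per cent of the flat is asked for.

Our last result shows that a third summand changes the picture. Let $\mu(A)$ be the largest adjacency eigenvalue of the subgraph that $A$ induces in the hypercube graph on $\F^n$, and let $\lambda(A)=n-\mu(A)$. The logarithmic Sobolev inequality \cite{Gross} gives the Faber--Krahn inequality $\lambda(A)\geq(\ln2)\,d(A)$. Subcubes and Hamming balls attain it up to a constant factor; see \cite{FT}.

\begin{theorem}\label{Three}
Let $A_1,A_2,A_3\subseteq\F^n$ be non-empty. Then $A_1+A_2+A_3$ contains a subcube of codimension at most $18\,(\lambda(A_1)+\lambda(A_2)+\lambda(A_3))$.
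\end{theorem}

In particular $c(3A)=O(d(A))$ whenever $\lambda(A)=O(d(A))$ in some basis. The theorem is sharp up to the constant, and no bound in terms of $\lambda$ alone holds for two summands. We emphasise that we neither prove nor disprove Conjecture \ref{PB}: whether $C_m$ is finite is left open for every $m\geq3$.

Two methods are used. The first replaces Cartesian products, the traditional device for amplifying sumset inequalities, by products that overlap at random. The random maps involved form a subspace design in the sense of Guruswami and Xing \cite{GX}. Their use is akin to Ruzsa's choice of random frequencies in \cite{Ruzsa1991}, and Croot, Ruzsa and Schoen \cite{CRS} have studied the related question of progressions in sparse sumsets of integers. The second method is a random form of Dyson's transform, and is related to the compressions of Green and Tao \cite{GT}. The idea of following overlaps through a splitting into a pointwise maximum and minimum is taken from recent work on the Koml\'os conjecture \cite{KL}.

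Section \ref{Flats} fixes notation and collects some standard facts. Theorem \ref{Law} is proved in Section \ref{Proof} and Theorem \ref{Two} in Section \ref{Sums of Two}. Section \ref{Sums of Three}, which can be read independently up to its last proof, contains the proofs of Theorems \ref{Three} and \ref{Equivalence}.

\section{Flats}\label{Flats}

Nothing in this section is new.

\subsection{Definitions and notation}

The standard basis of $\F^n$ is $e_1,\dots,e_n$. The \emph{weight} of a vector is its number of non-zero coordinates. A \emph{subcube} is a flat obtained by fixing some coordinates and leaving the others free. We write $a\vee b$ and $a\wedge b$ for the maximum and minimum of two numbers, and use the same symbols pointwise for functions.

\subsection{Properties of flats}\label{Properties}

We will need three facts.

(1) The image of a flat under an affine map is a flat. A flat of dimension $s$ contains flats of every smaller dimension.

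(2) A flat of codimension $r$ in $\F^b$ projects onto $\F^{b-r}$ on some set of $b-r$ coordinates. It therefore contains a vector of weight at least $b-r$.

(3) $\F^n$ has fewer than $2^{s(n-s)+2}$ subspaces of dimension $s$. Indeed their number is at most $2^{s(n-s)}\prod_{i\geq1}(1-2^{-i})^{-1}$, and the product is less than $4$.

\subsection{The cube lemma}

Every sufficiently dense set contains small flats, whether or not it is a sumset.

\begin{lemma}\label{Cube}
Let $Y$ be a subset of density $\delta>0$ in a flat of dimension $w$. If $2^k\log_2(1/\delta)+k\leq w$, then $Y$ contains a flat of dimension $k$.
\end{lemma}

\begin{proof}
We may take the flat to be $\F^w$. By $k$ applications of the Cauchy--Schwarz inequality there are at least $\delta^{2^k}2^{w(k+1)}\geq2^{wk+k}$ tuples $(x,v_1,\dots,v_k)$ with $x+\sum_{i\in I}v_i\in Y$ for all $I\subseteq\{1,\dots,k\}$. At most $(2^k-1)2^{wk}$ tuples have linearly dependent $v_1,\dots,v_k$.
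\end{proof}

\section{Proof of the Zero--One Law}\label{Proof}

\subsection{Cartesian products}

Suppose that $B\subseteq\F^b$ is a set for which $c(mB)/d(B)$ is large. The usual way to build larger examples is to pass to $B^N\subseteq\F^{bN}$. A flat in $m(B^N)=(mB)^N$ lies in the product of its $N$ projections, and so
$$d(B^N)=N\,d(B)\qquad\text{and}\qquad c\big(m(B^N)\big)=N\,c(mB).$$
The ratio is preserved, but the sumset still contains flats of dimension $(b-c(mB))N$. The product wastes room, because each factor is given $b$ dimensions of its own and removes only $c(mB)$ of them.

We will place the $N$ factors in a space of much smaller dimension, where they are forced to overlap. The cost in density is the same as before. The point is that if the factors are in general position, then the codimensions that they impose on a flat still almost add up, and they go on doing so until nearly all the dimensions have been used.

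\subsection{Random products}

\begin{lemma}\label{Product}
Let $m,b,c,N,n,s$ be positive integers with $s\leq n$. Let $B\subseteq\F^b$ be a non-empty set with $c(mB)\geq c$, and suppose that
\begin{equation}\label{Condition}
Nc\left(1-\frac bs\right)\geq n-s+1 .
\end{equation}
Then there is a set $A\subseteq\F^n$ with $d(A)\leq N\,d(B)$ such that $mA$ contains no flat of dimension $s$.
\end{lemma}

\begin{proof}
Note that \eqref{Condition} implies $s>b$, and so $s\geq2$. Choose linear maps $\pi_1,\dots,\pi_N\colon\F^n\to\F^b$ uniformly and independently. Call a subspace $V\subseteq\F^n$ of dimension $s$ \emph{bad} if $\pi_j(V)$ has codimension at least $c$ in $\F^b$ for every $j$.

Fix $V$ and $j$. If $\pi_j(V)$ has codimension at least $c$, then some $c$ linearly independent functionals on $\F^b$ vanish on it. There are at most $2^{cb}$ choices for these functionals. The map $\pi_j$ sends a basis of $V$ to $s$ independent uniform vectors, so a given choice vanishes on $\pi_j(V)$ with probability $2^{-cs}$. Hence $V$ is bad with probability at most $2^{-Nc(s-b)}$. Multiplying \eqref{Condition} by $s$ gives
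$$Nc(s-b)\geq s(n-s)+s\geq s(n-s)+2 .$$
By property (3) the expected number of bad subspaces is less than one. We fix maps for which there is none.

For $y_1,\dots,y_N\in\F^b$ let
$$A=\{x\in\F^n:\pi_j(x)\in B+y_j\text{ for all }j\}.$$
When the $y_j$ are uniform and independent, each $x$ belongs to $A$ with probability $2^{-Nd(B)}$. We can therefore choose them so that $d(A)\leq N\,d(B)$.

Suppose that $mA$ contains a flat $v+V$ of dimension $s$. For each $j$ the flat $\pi_j(v)+\pi_j(V)$ lies in $m(B+y_j)$, which is a translate of $mB$. So $\pi_j(V)$ has codimension at least $c$. This makes $V$ bad, a contradiction.
\end{proof}

Theorem \ref{Law} now comes down to a choice of $s$.

\begin{proof}[Proof of Theorem \ref{Law}]
Let $0<R<C_m$. Choose $b$ and a non-empty proper subset $B$ of $\F^b$ such that $c=c(mB)$ is at least $R\,d(B)$. For large $n$ put $N=\lfloor\varepsilon n/d(B)\rfloor$. Then
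$$N\,d(B)\leq\varepsilon n\qquad\text{and}\qquad Nc\geq\varepsilon Rn-c .$$
By Lemma \ref{Product} we have $s_m(n,\varepsilon)<s$ for every $s\leq n$ that satisfies \eqref{Condition}.

If $\varepsilon C_m>1$, we take $R$ with $\varepsilon R>1$, and then fix $s$ so large that $\varepsilon R(1-b/s)>1$. For all large $n$ the left side of \eqref{Condition} exceeds $n$. Hence $s_m(n,\varepsilon)<s$, which proves (ii).

Now let $\varepsilon C_m\leq1$. The definition of $C_m$ gives $s_m(n,\varepsilon)\geq(1-\varepsilon C_m)n$. For the upper bound take $0<\gamma<\varepsilon R$ and $s=\lceil(1-\varepsilon R+\gamma)n\rceil$. Since $b/s=O(1/n)$, the left side of \eqref{Condition} is at least $\varepsilon Rn-O(1)$. The right side is at most $(\varepsilon R-\gamma)n+1$. So $s_m(n,\varepsilon)<s$ for large $n$. Letting $R\to C_m$ and $\gamma\to0$ proves (i).
\end{proof}

It is well known that a set containing more than half of a flat has a whole flat in its sumset. Theorem \ref{Law} shows that for Conjecture \ref{PB} one can pass from part of a flat to a whole one without taking more summands and without changing the constant.

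\begin{corollary}\label{Part}
Let $m\geq2$ and $C\geq1$. Suppose that, for every $n$ and every non-empty $A\subseteq\F^n$, the set $mA$ contains at least one per cent of some flat of codimension at most $C(d(A)+1)$. Then $c(mA)\leq C\,d(A)$ for every non-empty $A$.
\end{corollary}

\begin{proof}
Let $0<\varepsilon<1/C$. If $d(A)\leq\varepsilon n$, then $mA$ has density at least $1/100$ in a flat of dimension at least $(1-C\varepsilon)n-C$. By Lemma \ref{Cube}, $s_m(n,\varepsilon)$ tends to infinity with $n$. Theorem \ref{Law}(ii) then gives $\varepsilon C_m\leq1$. Hence $C_m\leq C$.
\end{proof}

\section{Sums of Two Sets}\label{Sums of Two}

To prove Theorem \ref{Two} we apply Lemma \ref{Product} with a Hamming ball in the role of $B$.

\subsection{Niveau sets}

For a positive integer $t$ let $b=4t^2$ and
$$B_t=\{x\in\F^b:S(x)\geq t\},\qquad\text{where }S(x)=\sum_{i=1}^b(-1)^{x_i}.$$
The following is the example of Ruzsa and Green with explicit constants.

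\begin{lemma}\label{Niveau}
We have $d(B_t)\leq4$ and $c(B_t+B_t)\geq t$.
\end{lemma}

\begin{proof}
For uniform $x$ we have $\E S^2=b$ and $\E S^4\leq3b^2$. The Paley--Zygmund inequality gives
\begin{equation}\label{PZ}
\P(S^2\geq\theta b)\geq\tfrac13(1-\theta)^2\qquad\text{for }0\leq\theta\leq1 .
\end{equation}
Taking $\theta=1/4$ and using the symmetry of $S$, we find that $B_t$ has density at least $3/32>2^{-4}$.

The elements of $B_t$ have weight at most $(b-t)/2$, so those of $B_t+B_t$ have weight at most $b-t$. By property (2) every flat in $B_t+B_t$ has codimension at least $t$.
\end{proof}

\subsection{Sumsets without large flats}

\begin{proof}[Proof of Theorem \ref{Two}]
We use Lemma \ref{Product} with $m=2$, $B=B_t$, $b=4t^2$, $c=t$ and $N=\lfloor d/4\rfloor\geq d/8$. The resulting set has $d(A)\leq4N\leq d$. When $2b\leq s\leq n$, condition \eqref{Condition} follows from
\begin{equation}\label{Simple}
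Nt/2\geq n-s+1 .
\end{equation}

For (i) take $t=\lceil2n/N\rceil\leq17n/d$ and $s=2b=8t^2$. Then $s<2400(n/d)^2$. If $s>n$ there is nothing to prove. Otherwise \eqref{Simple} holds because $Nt/2\geq n$, and $A+A$ has no flat of dimension $s$.

For (ii) we may assume that $d\sqrt n\geq128$, and hence that $n\geq16$. Take $t=\lfloor\sqrt n/4\rfloor\geq\sqrt n/8$. Then $b\leq n/4$ and $Nt/2\geq d\sqrt n/128\geq1$. Put
$$r=\min\{\lfloor n/2\rfloor,\lfloor Nt/2\rfloor-1\}\qquad\text{and}\qquad s=n-r .$$
We have $2b\leq n/2\leq s\leq n$, and \eqref{Simple} holds. So every flat in $A+A$ has codimension at least $r+1\geq\min\{n/2,\lfloor d\sqrt n/128\rfloor\}$.
\end{proof}

Together with Lemma \ref{Cube} this shows that, for fixed small $\varepsilon$ and large $n$,
$$\log_2(1/\varepsilon)-1\leq s_2(n,\varepsilon)<2400/\varepsilon^2 .$$
We do not know the true order of magnitude.

Since $C_2=\infty$, Corollary \ref{Part} already tells us that $A+A$ need not cover one per cent of a flat of codimension $O(d)$. Here is a quantitative version.

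\begin{corollary}
For arbitrarily large $d$ there are $n$ and a set $A\subseteq\F^n$ of density at least $2^{-d}$ such that $A+A$ contains less than one per cent of every flat of codimension at most $\frac1{200}\,d\sqrt{\log_2d}$.
\end{corollary}

\begin{proof}
Let $n$ be large, $k=\lfloor\log_2n\rfloor-5$ and $d=50n/\sqrt k$. Then $4\leq d\leq n$. Theorem \ref{Two}(i) provides a set $A$ for which $A+A$ has no flat of dimension $k$. Since $2^k\log_2100+k\leq n/2$, Lemma \ref{Cube} shows that $A+A$ has density less than $1/100$ in every flat of codimension at most $n/2$. Finally $n/2=d\sqrt k/100$ and $k\geq\frac14\log_2d$.
\end{proof}

\section{Sums of Three or More Sets}\label{Sums of Three}

We now find flats rather than avoid them. The coordinates are removed one at a time. At each step we either keep the current coordinate free or give it up by fixing its value, and we show that on average few coordinates are given up.

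\subsection{Splitting a function}

Let $J\subseteq\{1,\dots,n\}$ and let $f\colon\F^J\to[0,\infty)$ be a non-zero function. Write $|f|=\sum_xf(x)$. For $j\in J$ we measure the overlap of $f$ with its translate by $e_j$ in two ways:
$$\beta_j(f)=\frac1{|f|}\sum_xf(x)\wedge f(x+e_j),\qquad
\gamma_j(f)=\frac1{|f|}\sum_x\sqrt{f(x)f(x+e_j)} .$$
Both numbers lie in $[0,1]$.

Let $f^0$ and $f^1$ be the functions on $\F^{J\setminus\{j\}}$ obtained by setting $x_j=0$ and $x_j=1$. We consider two pairs of functions:
$$(f^0,\,f^1)\qquad\text{and}\qquad(f^0\wedge f^1,\,f^0\vee f^1).$$
In each pair the two masses add up to $|f|$. To \emph{split} $f$ along one of the pairs is to choose a member $h$ of that pair with probability $|h|/|f|$. The chosen function is non-zero. In a split along the second pair the minimum is chosen with probability $\beta_j(f)/2$.

\begin{lemma}\label{Split}
Let $h$ be obtained by splitting $f$ along either pair, and let $l\in J\setminus\{j\}$. Then $\E\,\beta_l(h)\geq\beta_l(f)$ and $\E\,\gamma_l(h)\geq\gamma_l(f)$.
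\end{lemma}

\begin{proof}
Let $\phi(a,b)$ stand for $a\wedge b$ or for $\sqrt{ab}$. The expectation in question equals
$$\frac1{|f|}\sum_h\sum_y\phi\big(h(y),h(y+e_l)\big),$$
where $h$ runs over the two members of the pair. For the first pair this is exactly $\beta_l(f)$ or $\gamma_l(f)$. For the second pair it is enough to prove that
$$\phi(a\vee a',b\vee b')+\phi(a\wedge a',b\wedge b')\geq\phi(a,b)+\phi(a',b')$$
for all non-negative $a,a',b,b'$. We may assume that $a\geq a'$. If $b\geq b'$ there is equality. If $b<b'$ the claim is that $\phi(a,b')-\phi(a,b)\geq\phi(a',b')-\phi(a',b)$. This holds because, for both choices of $\phi$, the difference $\phi(u,b')-\phi(u,b)$ is a non-decreasing function of $u$.
\end{proof}

\subsection{A random construction of subcubes}

Let $f_1,\dots,f_M$ be non-zero non-negative functions on $\F^n$. We construct random functions $f_{i,j}$ on $\F^{\{j,\dots,n\}}$ for $1\leq j\leq n+1$, starting from $f_{i,1}=f_i$. Suppose that $f_{1,j},\dots,f_{M,j}$ have been chosen and put $p_i=\beta_j(f_{i,j})/2$.

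If $p_1+\dots+p_M\geq1$, we call step $j$ \emph{free}. We split each $f_{i,j}$ at coordinate $j$ along the second pair, and couple the choices so that at least one of them is a minimum. To do this we lay arcs of lengths $p_1,\dots,p_M$ end to end on a circle of circumference one. They cover the circle. We pick a uniform point of the circle and choose the minimum for those $i$ whose arc contains it.

If $p_1+\dots+p_M<1$, we call step $j$ \emph{forced}. We split each $f_{i,j}$ at coordinate $j$ along the first pair, independently.

In both cases $f_{i,j+1}$ is the function chosen for the index $i$. Conditioning on the earlier steps and applying Lemma \ref{Split} repeatedly, we obtain
\begin{equation}\label{Monotone}
\E\,\beta_j(f_{i,j})\geq\beta_j(f_i)\qquad\text{and}\qquad\E\,\gamma_j(f_{i,j})\geq\gamma_j(f_i)
\end{equation}
for all $i$ and $j$.

\begin{lemma}\label{Subcube}
The set $\supp f_1+\dots+\supp f_M$ contains a subcube of dimension at least $\sum_{j=1}^n\P(\text{step $j$ is free})$.
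\end{lemma}

\begin{proof}
Fix an outcome of the process and let $Y_j=\sum_i\supp f_{i,j}$.

Suppose that step $j$ is free. A point in the support of $f_{i,j}^0\vee f_{i,j}^1$ has at least one extension to a point of $\supp f_{i,j}$. A point in the support of $f_{i,j}^0\wedge f_{i,j}^1$ has both. At least one minimum was chosen, and so $\F\times Y_{j+1}\subseteq Y_j$.

Suppose that step $j$ is forced, and that $f_{i,j+1}=f_{i,j}^{u_i}$ for each $i$. Then $\{u_1+\dots+u_M\}\times Y_{j+1}\subseteq Y_j$.

The set $Y_{n+1}$ is a single point. By downward induction $Y_1$ contains a subcube whose free coordinates are the free steps. In some outcome the number of free steps is at least its expectation.
\end{proof}

Since $p_i\leq1/2$, a step with two summands can be free only if both functions are exactly invariant under $e_j$. With three summands there is room to spare, and this is what gives Theorem \ref{Three}.

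\begin{proof}[Proof of Theorem \ref{Three}]
Let $g_i$ be a non-negative eigenvector for $\mu(A_i)$, extended by zero outside $A_i$, and put $f_i=g_i^2$. Then
$$\sum_{j=1}^n\gamma_j(f_i)=\mu(A_i),\qquad\text{and so}\qquad\sum_{j=1}^n\big(1-\gamma_j(f_i)\big)=\lambda(A_i).$$
We run the process with $M=3$. If step $j$ is forced, then $p_i<1/3$ for some $i$. Writing $f=f_{i,j}$ and using the Cauchy--Schwarz inequality gives
$$\gamma_j(f)=\frac2{|f|}\sum_y\sqrt{(f^0\wedge f^1)(y)\,(f^0\vee f^1)(y)}\leq2\sqrt{p_i(1-p_i)}<\frac{2\sqrt2}3<1-\frac1{18}.$$
By Markov's inequality and \eqref{Monotone},
$$\P(\text{step $j$ is forced})\leq18\sum_{i=1}^3\E\big(1-\gamma_j(f_{i,j})\big)\leq18\sum_{i=1}^3\big(1-\gamma_j(f_i)\big).$$
Summing over $j$ and applying Lemma \ref{Subcube} completes the proof.
\end{proof}

\begin{remark}
A subcube $A$ of codimension $d$ has $\lambda(A)=d$ and $c(3A)=d$, so only the constant can be improved.

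The three summands cannot be reduced to two. We have
$$\lambda(A)=\min_g\ \frac{\sum_j\E\,(g(x)-g(x+e_j))^2}{2\,\E\,g(x)^2},$$
where $g$ runs over the non-zero real functions supported on $A$. For the ball $B_t$ take $g=(S-t)\vee0$. The numerator is at most $4b$, and \eqref{PZ} with $\theta=9/16$ shows that the denominator is $\Omega(b)$. So $\lambda(B_t)=O(1)$, whereas $c(B_t+B_t)\geq t$.
\end{remark}

With many summands even a small overlap is of use. This is the remaining ingredient of Theorem \ref{Equivalence}.

\begin{lemma}\label{Periods}
Let $0<\beta\leq1$ and $M=\lceil4/\beta\rceil$. If a non-empty set $D\subseteq\F^n$ has $r$ linearly independent $\beta$-periods, then $MD$ contains a flat of dimension at least $\beta r/2$.
\end{lemma}

\begin{proof}
After a change of basis the periods are $e_1,\dots,e_r$. We run the process with every $f_i$ equal to the indicator function of $D$, so that $\beta_j(f_i)\geq\beta$ for $j\leq r$. The average $\frac1M\sum_i\beta_j(f_{i,j})$ is always at most $1$, and it is less than $2/M$ when step $j$ is forced. By \eqref{Monotone} its expectation is at least $\beta$ for $j\leq r$. Hence each of the first $r$ steps is free with probability at least $\beta-2/M\geq\beta/2$. The claim follows from Lemma \ref{Subcube}.
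\end{proof}

\begin{proof}[Proof of Theorem \ref{Equivalence}]
If (a) holds, then $C_m$ is finite for some $m$, and we may take $m\geq2$ because $C_{m+1}\leq C_m$. Statement (b) then holds for any $\varepsilon<1/C_m$. If (b) holds, then $s_m(n,\varepsilon)$ is unbounded, and Theorem \ref{Law}(ii) gives $C_m\leq1/\varepsilon$. So (a) and (b) are equivalent.

A flat of dimension $k$ is invariant under $2^k$ translations, so (b) implies (c). Finally suppose that (c) holds and put $M=\lceil4/\beta\rceil$. Any $k$ distinct vectors include at least $\log_2k$ linearly independent ones. So if $D\subseteq mA$ has $k$ distinct $\beta$-periods, then by Lemma \ref{Periods} the set $mMA$ contains a flat of dimension at least $\frac\beta2\log_2k$. This gives (b) with $mM$ in place of $m$.
\end{proof}

Theorem \ref{Three} cannot be applied to every set. A random set of density $1/100$ has $\lambda(A)\geq n/2$ with high probability, and its sumsets are large for a different, Fourier analytic, reason. A proof of Conjecture \ref{PB} would have to handle both phenomena at once. By Theorem \ref{Equivalence} it would be enough for such a proof to produce unboundedly many $\beta$-periods. A counterexample, on the other hand, would lead for every $m$ and $\varepsilon$ to sets of size $2^{(1-\varepsilon)n}$ whose $m$-fold sumsets contain only flats of bounded dimension.

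\begin{thebibliography}{99}

\bibitem{CRS}
E.~Croot, I.\,Z.~Ruzsa and T.~Schoen.
\newblock Arithmetic progressions in sparse sumsets.
\newblock {\em Integers}, 7(2), 2007.

\bibitem{Fei}
Y.~Fei.
\newblock Improved almost-periodicity bounds and the Bogolyubov--Ruzsa lemma.
\newblock arXiv:2611.38354, 2026.

\bibitem{FT}
J.~Friedman and J.-P.~Tillich.
\newblock Generalized Alon--Boppana theorems and error-correcting codes.
\newblock {\em SIAM J. Discrete Math.}, 19:700--718, 2005.

\bibitem{GGMT}
W.\,T.~Gowers, B.~Green, F.~Manners and T.~Tao.
\newblock On a conjecture of Marton.
\newblock {\em Ann. of Math.}, 201:515--549, 2025.

\bibitem{Green}
B.~Green.
\newblock Finite field models in additive combinatorics.
\newblock In {\em Surveys in Combinatorics 2005}. Cambridge University Press, 2005.

\bibitem{GT}
B.~Green and T.~Tao.
\newblock Freiman's theorem in finite fields via extremal set theory.
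\newblock {\em Combin. Probab. Comput.}, 18:335--355, 2009.

\bibitem{Gross}
L.~Gross.
\newblock Logarithmic Sobolev inequalities.
\newblock {\em Amer. J. Math.}, 97:1061--1083, 1975.

\bibitem{GX}
V.~Guruswami and C.~Xing.
\newblock List decoding Reed--Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound.
\newblock In {\em Proc. 45th ACM Symposium on Theory of Computing}, 2013.

\bibitem{HKL}
K.~Hosseini, Z.~Kelley and S.~Lovett.
\newblock Improvements and barriers on the Bogolyubov--Ruzsa theorem.
\newblock arXiv:2612.03344, 2026.

\bibitem{KL}
S.\,R.~Karingula and S.~Lovett.
\newblock An elementary proof of the Koml\'os conjecture.
\newblock Preprint, 2026.

\bibitem{Petridis}
G.~Petridis.
\newblock Pl\"unnecke's inequality.
\newblock {\em Combin. Probab. Comput.}, 20:921--938, 2011.

\bibitem{Plunnecke}
H.~Pl\"unnecke.
\newblock Eine zahlentheoretische Anwendung der Graphentheorie.
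\newblock {\em J. Reine Angew. Math.}, 243:171--183, 1970.

\bibitem{PRS}
J.~Polcyn, C.~Reiher and T.~Schoen.
\newblock The last Schoen theorem.
\newblock arXiv:2612.02101, 2026.

\bibitem{Ruzsa1987}
I.\,Z.~Ruzsa.
\newblock Essential components.
\newblock {\em Proc. London Math. Soc.}, 54:38--56, 1987.

\bibitem{Ruzsa1991}
I.\,Z.~Ruzsa.
\newblock Arithmetic progressions in sumsets.
\newblock {\em Acta Arith.}, 60:191--202, 1991.

\bibitem{Sanders2011}
T.~Sanders.
\newblock Green's sumset problem at density one half.
\newblock {\em Acta Arith.}, 146:91--101, 2011.

\bibitem{Sanders2012}
T.~Sanders.
\newblock On the Bogolyubov--Ruzsa lemma.
\newblock {\em Anal. PDE}, 5:627--655, 2012.

\end{thebibliography}

\end{document}
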